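\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\HH}{\mathrm{H}}

\title[Classification of $\PD^3$--Pairs]
{A Short Proof of the Classification of Poincar\'e Duality Pairs of Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bleile proved that a $\PD^3$--pair with aspherical boundary components is
determined up to oriented homotopy equivalence by its fundamental triple,
generalising Hendriks' theorem for $\PD^3$--complexes. We give a short proof
from duality and elementary obstruction theory. A $3$--sphere is wedged onto
the Eilenberg--Mac\,Lane space in order to record the degree, and the required
equivalence then results from the vanishing of one primary obstruction.
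\end{abstract}

\maketitle

\section{Introduction}
Poincar\'e duality pairs are the homotopy theoretic counterparts of compact
manifolds with boundary. A \emph{$\PD^3$--pair} consists of a connected
CW--complex $X$, a possibly empty subcomplex $\partial X$, an orientation
character $\omega=\omega_X\in\HH^1(X;\Z/2\Z)$ and a fundamental class
$[X]\in\HH_3(X,\partial X;\Z^\omega)$. One requires that $\partial X$ be a
$\PD^2$--complex, with the restriction of $\omega$ as orientation character and
the boundary of $[X]$ as fundamental class, and that
\begin{equation}\label{dual1}
\cap[X]:\HH^r(X;M)\longrightarrow\HH_{3-r}(X,\partial X;M^\omega)
\end{equation}
be an isomorphism for all $r\in\Z$ and all left $\Z[\pi_1X]$--modules $M$. A
homotopy equivalence of such pairs is \emph{oriented} if it preserves
orientation characters and fundamental classes. We assume neither that $X$ is
finitely dominated or orientable, nor that the boundary is $\pi_1$--injective.

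Section 2 recalls the standard facts we use and derives three lemmas. The first
pinches a sphere off a $\PD^3$--pair, the second deforms a map into a
subcomplex, and the third recognises homotopy equivalences.

\smallskip

Section 3 contains the classification. Attach cells of dimension at least three
to $X$ to obtain an aspherical complex $K_X$, and let
$\mu_X\in\HH_3(K_X,\partial X;\Z^\omega)$ be the image of $[X]$. When the
components $\partial X_i$ of $\partial X$ are aspherical, the homomorphisms
$\pi_1\partial X_i\to\pi_1X$ together with $\omega_X$ and $\mu_X$ form the
\emph{fundamental triple} of the pair. Our aim is a new proof of
\cite[Theorem 1.1]{Bleile}.

\begin{theorem}[CLASSIFICATION]\label{class}
Let $(X,\partial X)$ and $(Y,\partial Y)$ be $\PD^3$--pairs all of whose
boundary components are aspherical. There is an oriented homotopy equivalence
between them if and only if they have isomorphic fundamental triples.
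\end{theorem}

For empty boundaries this is the theorem of Hendriks \cite{Hendriks}. We deduce
Theorem~\ref{class} from a more precise statement, in which the boundaries are
unrestricted.

\begin{theorem}[DEFORMATION]\label{deform}
Let $(X,\partial X)$ and $(Y,\partial Y)$ be $\PD^3$--pairs. Let
$c:(X,\partial X)\to(K_Y,\partial Y)$ be a cellular map which induces an
isomorphism $\pi_1X\to\pi_1K_Y$, restricts to a homotopy equivalence
$\partial X\to\partial Y$ and satisfies
\[ c^*\omega_Y=\omega_X \quad\text{and}\quad c_*[X]=\mu_Y. \]
Then $c$ is homotopic relative to $\partial X$ to an oriented homotopy
equivalence $(X,\partial X)\to(Y,\partial Y)$.
\end{theorem}

Duality shows at once that $c$ can be deformed into $Y$. The difficulty is the
degree of the resulting map, which $K_Y$ fails to detect when $\mu_Y$ has finite
order. We therefore map both $X$ and $Y$ to $K_Y\vee S^3$, sending both
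fundamental classes to $(\mu_Y,1)$. The extra sphere does not affect $\pi_1$ or
$\pi_2$, so the deformation still exists, and the second coordinate forces its
degree to be one.

\smallskip

The classification goes back to Thomas \cite{Thomas} and Swarup \cite{Swarup}
for closed $3$--manifolds. Hendriks treated $\PD^3$--complexes by obstruction
theory, and Turaev \cite{Turaev} gave a second proof, which Bleile extended to
pairs. Her argument replaces the boundary by surfaces, splits off a top cell
with homologically two--dimensional complement, and shows that the preimage of
the boundary in the universal cover consists of open surfaces. It then corrects
a map on the $2$--cells, using generators of the augmentation ideal read off
from the top cell. The proof of Baues and Bleile \cite{BB}, for complexes of any
dimension $n\geq3$, also rests on a top cell and these generators, and realises
a chain map by means of homotopy systems. None of these steps is needed here.
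For the wider theory, including the realisation and decomposition theorems of
\cite{Bleile}, which we do not reprove, see Hillman \cite{Hillman1, Hillman2}.

The techniques in our three lemmas are classical. In particular, computing a
primary obstruction by evaluation on the fundamental class is an argument in the
manner of Hopf, and Lemma~\ref{compress} is a relative form of the criterion for
inessential manifolds in \cite{Babenko} and \cite[Section 3]{BD}. Hambleton and
Kreck \cite[Lemma 1.3]{HK} compare $\PD^4$--complexes over a Postnikov section
in a similar way, under additional hypotheses; the question of the degree there
is discussed in \cite[Section 3]{BB}. Our contribution is to control the degree
by pinching the same sphere off both pairs.

\section{Duality and Obstructions}
Base points are vertices off the boundary (attach a whisker if necessary), and
maps and homotopies of pairs preserve them. A map inducing an isomorphism of
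fundamental groups is used to identify these groups, their modules and the
characters $\omega$. We write $G$ for the common group and put $\Lambda=\Z[G]$.
The right module $\Z^\omega$ is $\Z$ with $\gamma\in G$ acting as
$(-1)^{\omega(\gamma)}$. For a left module $M$, the right module $M^\omega$ is
given by $m\gamma=(-1)^{\omega(\gamma)}\gamma^{-1}m$.

Throughout this section $(X,\partial X)$ is a $\PD^3$--pair, and $X_k$ is the
union of $\partial X$ and the $k$--skeleton of $X$. Choosing an oriented lift of
each cell outside $\partial X$ gives a $\Lambda$--basis of the relative cellular
chain complex $C(X,\partial X)$ of the universal cover. The chain map induced by
a cellular map $g$ is denoted by $g_\#$.

As usual \cite{Wall}, the Five Lemma turns (\ref{dual1}) and duality on
$\partial X$ into isomorphisms
\begin{equation}\label{dual2}
\cap[X]:\HH^r(X,\partial X;M)\longrightarrow\HH_{3-r}(X;M^\omega).
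\end{equation}
We record three special cases of (\ref{dual1}) and (\ref{dual2}), where $M$ is
any left module.
\begin{itemize}
\item[(D1)] $\HH^k(X,\partial X;M)=0$ for $k\geq4$.
\item[(D2)] Evaluation $u\mapsto\langle u,[X]\rangle$ is an isomorphism
$\HH^3(X,\partial X;M)\to\Z^\omega\otimes_\Lambda M$.
\item[(D3)] $\HH_3(X,\partial X;\Z^\omega)$ is generated by $[X]$.
\end{itemize}

We also use the two basic steps of obstruction theory with local coefficients;
see \cite[Chapter 4]{Baues} or \cite[Chapter VI]{Whitehead}. Let $k\geq3$.
\begin{itemize}
\item[(O1)] A map $g:X_k\to L$ to a connected complex determines a cocycle in
$C^{k+1}(X,\partial X;\pi_kL)$, which is zero if and only if $g$ extends over
$X_{k+1}$. Given a cochain $v\in C^k(X,\partial X;\pi_kL)$, we may \emph{alter
$g$ by $v$}, that is, pinch a sphere off the interior of each $k$--cell $e$
outside $\partial X$ and map it by $v(e)$. This changes the cocycle by
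$\pm\delta v$.
\item[(O2)] Let $Y$ be a connected subcomplex of $W$ containing the
$2$--skeleton, and let $g:X\to W$ map $X_{k-1}$ into $Y$. The restrictions of
$g$ to the $k$--cells define a cocycle in $C^k(X,\partial X;\pi_k(W,Y))$. If it
is a coboundary, then $g$ is homotopic relative to $X_{k-2}$ to a map sending
$X_k$ into $Y$.
\end{itemize}

\begin{lemma}\label{pinch}
Let $(K,B)$ be a pair of CW--complexes with $K$ connected, and let
$c:(X,\partial X)\to(K,B)$ be a cellular map inducing an isomorphism
$\pi_1X\to\pi_1K$. Then there is a cellular map
$\hat c:(X,\partial X)\to(K\vee S^3,B)$ which agrees with $c$ on $X_2$ and
satisfies
\[ \hat c_*[X]=(c_*[X],1)\quad\text{in}\quad
\HH_3(K\vee S^3,B;\Z^\omega)=\HH_3(K,B;\Z^\omega)\oplus\Z. \]
\end{lemma}

\begin{proof}
Put $L=K\vee S^3$. Let $s$ denote both the class of the new sphere in $\pi_3L$
and its cellular chain, so that $C_3(L,B)=C_3(K,B)\oplus\Lambda s$. By (D2)
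there is a cocycle $u:C_3(X,\partial X)\to\Lambda$ with
$\langle u,[X]\rangle=1$ in $\Z^\omega\otimes_\Lambda\Lambda=\Z$. Alter
$c|_{X_3}$, inside the $3$--skeleton of $L$, by the cochain
$e\mapsto u(e)s\in\pi_3L$. The resulting cellular map $\hat c:X_3\to L$
satisfies
\begin{equation}\label{chain}
\hat c_\#(x)=c_\#(x)+u(x)s\quad\text{for all }x\in C_3(X,\partial X).
\end{equation}

Since $c$ is defined on $X_4$ and $\delta u=0$, (O1) shows that $\hat c$ extends
over $X_4$. For each $k\geq4$ in turn, the obstruction cocycle for extending
over $X_{k+1}$ is a coboundary by (D1), and so is removed by an alteration on
the $k$--cells. Thus $\hat c$ extends from $X_3$ to $X$, and we may take the
extension to be cellular. Applying (\ref{chain}) to a cycle $1\otimes x$
representing $[X]$ gives the formula for $\hat c_*[X]$.
\end{proof}

\begin{lemma}\label{compress}
Let $Y$ be a connected subcomplex of $W$ containing the $2$--skeleton, and let
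$g:(X,\partial X)\to(W,Y)$ be a cellular map inducing an isomorphism
$\pi_1X\to\pi_1W$. If $g_*[X]=0$ in $\HH_3(W,Y;\Z^\omega)$, then $g$ is
homotopic relative to $X_1$ to a map into $Y$.
\end{lemma}

\begin{proof}
All cells of $W$ outside $Y$ have dimension at least three. Hence
$g(X_2)\subseteq Y$, and the relative Hurewicz Theorem for the universal covers
gives
\[ M:=\pi_3(W,Y)\cong\HH_3(\widetilde W,\widetilde Y)
=C_3(W,Y)/\partial C_4(W,Y). \]
The projection $\theta:C_3(W,Y)\to M$ is a cocycle, and the cocycle of (O2) for
$k=3$ is $\theta\circ g_\#$. Since
\[ \langle\theta\circ g_\#,[X]\rangle=\langle\theta,g_*[X]\rangle=0, \]
it is a coboundary by (D2). The subsequent cocycles of (O2), for $k\geq4$, are
coboundaries by (D1). The $k$--th homotopy is stationary on $X_{k-2}$, so the
homotopies for $k=3,4,\ldots$ concatenate to a deformation of $g$ into $Y$
relative to $X_1$.
\end{proof}

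\begin{lemma}\label{equiv}
Let $f:(X,\partial X)\to(Y,\partial Y)$ be a map of $\PD^3$--pairs such that
\begin{itemize}
\item[(i)] $f$ restricts to a homotopy equivalence $\partial X\to\partial Y$;
\item[(ii)] $f$ induces an isomorphism $\pi_1X\to\pi_1Y$ and
$f^*\omega_Y=\omega_X$;
\item[(iii)] $f_*[X]=[Y]$.
\end{itemize}
Then $f$ is an oriented homotopy equivalence.
\end{lemma}

\begin{proof}
For $r\leq1$ the map $f^*:\HH^r(Y;\Lambda)\to\HH^r(X;\Lambda)$ is an isomorphism
by (ii), both groups being $\HH^r(G;\Lambda)$. By (i) and the Five Lemma, so is
$f^*:\HH^r(Y,\partial Y;\Lambda)\to\HH^r(X,\partial X;\Lambda)$. By (iii),
\[ f_*(f^*\alpha\cap[X])=\alpha\cap[Y]
\quad\text{for all }\alpha\in\HH^r(Y,\partial Y;\Lambda). \]
As $\Lambda^\omega\cong\Lambda$, it follows from (\ref{dual2}) that
$f_*:\HH_k(\widetilde X)\to\HH_k(\widetilde Y)$ is an isomorphism for all
$k=3-r\geq2$. By Whitehead's Theorem $f:X\to Y$ is a homotopy equivalence.
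Together with (i), this makes $f$ a homotopy equivalence of CW--pairs.
\end{proof}

\section{Homotopy Classification of $\PD^3$--Pairs}
Let $(X,\partial X)$ and $(Y,\partial Y)$ have aspherical boundary components.
Then $(K_X,\partial X)$ is an Eilenberg--Mac\,Lane pair for the
\emph{$\pi_1$--system} $\{\kappa_i:\pi_1\partial X_i\to\pi_1X\}_{i\in J}$, and
the inclusion $\iota_X:(X,\partial X)\to(K_X,\partial X)$ is a classifying map.
The same holds for $Y$ and its $\pi_1$--system $\{\rho_i\}$.

An \emph{isomorphism of $\pi_1$--systems} consists of a bijection between the
sets of boundary components, by which we index both sets by $J$, and
isomorphisms $\varphi:\pi_1X\to\pi_1Y$ and
$\varphi_i:\pi_1\partial X_i\to\pi_1\partial Y_i$ such that $\varphi\kappa_i$ is
conjugate to $\rho_i\varphi_i$ for each $i$. Such an isomorphism is induced by a
cellular map
\[ \Phi:(K_X,\partial X)\longrightarrow(K_Y,\partial Y). \]
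Indeed, by asphericity $\varphi$ and the $\varphi_i$ are induced by maps
$K_X\to K_Y$ and $\partial X_i\to\partial Y_i$. The two resulting maps
$\partial X_i\to K_Y$ are freely homotopic, so the homotopy extension property
applies. The homomorphism $\varphi_*$ of relative homology groups is $\Phi_*$.
The construction of $\Phi$ involves choices, and we allow any of them.

\begin{definition}
The fundamental triples $(\{\kappa_i\},\omega_X,\mu_X)$ and
$(\{\rho_i\},\omega_Y,\mu_Y)$ are \emph{isomorphic} if some map $\Phi$ inducing
an isomorphism of $\pi_1$--systems satisfies $\Phi^*\omega_Y=\omega_X$ and
$\Phi_*\mu_X=\mu_Y$.
\end{definition}

We first prove Theorem~\ref{deform}, where the boundaries need not be
aspherical.

\begin{proof}[Proof of Deformation]
Put $K=K_Y$, $\mu=\mu_Y$ and $L=K\vee S^3$. Lemma~\ref{pinch}, applied to $c$
and to the inclusion $\iota:(Y,\partial Y)\to(K,\partial Y)$, yields maps
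\[ \hat c:(X,\partial X)\to(L,\partial Y)\quad\text{and}\quad
\hat\iota:(Y,\partial Y)\to(L,\partial Y)\quad\text{with}\quad
\hat c_*[X]=(\mu,1)=\hat\iota_*[Y]. \]
On $Y_2$ the map $\hat\iota$ is the inclusion. Let $W$ be the mapping cylinder
of $\hat\iota$, with the segment over each point of $Y_2$ collapsed, and let
$j:Y\to W$ be the inclusion of the free end. Then $W$ deformation retracts onto
$L$, and $j$ is homotopic to $\hat\iota$ relative to $Y_2$. Therefore
\begin{equation}\label{same}
\hat c_*[X]=(\mu,1)=j_*[Y]\quad\text{in}\quad
\HH_3(W,\partial Y;\Z^\omega)=\HH_3(K,\partial Y;\Z^\omega)\oplus\Z.
\end{equation}

The cells of $W$ outside $j(Y)$ are the cells of $L$ outside $Y_2$ and the
cylinders on the cells of $Y$ outside $Y_2$. All have dimension at least three.
By (\ref{same}), the image of $[X]$ in $\HH_3(W,j(Y);\Z^\omega)$ is zero. So
Lemma~\ref{compress} provides a map $f:X\to Y$ with $jf\simeq\hat c$ relative to
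$X_1$.

The map $f$ agrees with $c$ on $X_1$, and thus satisfies (i) and (ii) of
Lemma~\ref{equiv}. By (D3), $f_*[X]=d[Y]$ for some $d\in\Z$. Applying $j_*$ and
using (\ref{same}), we find
\[ (\mu,1)=d\,(\mu,1). \]
Hence $d=1$, and $f$ is an oriented homotopy equivalence by Lemma~\ref{equiv}.
Finally, $\iota f$ and $c$ agree on $X_1$ and $K$ is aspherical, so they are
homotopic relative to $X_1\supseteq\partial X$.
\end{proof}

\begin{proof}[Proof of Classification]
An oriented homotopy equivalence $f:(X,\partial X)\to(Y,\partial Y)$ induces an
isomorphism of $\pi_1$--systems. It extends to a map $\Phi:K_X\to K_Y$, since
$K_Y$ is aspherical and the cells of $K_X$ outside $X$ have dimension at least
three. Then $\Phi^*\omega_Y=\omega_X$ and
$\Phi_*\mu_X=\iota_{Y*}f_*[X]=\mu_Y$.

Conversely, suppose that $\Phi$ gives an isomorphism of fundamental triples.
Each of the maps $\partial X_i\to\partial Y_i$ is a homotopy equivalence, as it
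induces an isomorphism between the fundamental groups of aspherical complexes.
So $c=\Phi\iota_X$ satisfies the hypotheses of Theorem~\ref{deform}, which
provides the oriented homotopy equivalence.
\end{proof}

\begin{observation}
With $K$ in place of $K\vee S^3$, the argument gives only $d\mu=\mu$. For
$X=Y=S^1\times S^2$ we have $\mu=0$, and there are maps of every degree
compatible with the classifying map to $S^1$. The added sphere excludes all
degrees but one.
\end{observation}

\begin{observation}
Asphericity of the boundary serves only to pass between isomorphisms of
$\pi_1$--systems and homotopy equivalences of boundaries.
Theorem~\ref{deform} applies equally to pairs with boundary components $S^2$ or
$\mathbb{R}P^2$, and it shows that the equivalence can be chosen to extend the
given map on the boundary.
\end{observation}

\end{document}
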